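\documentclass[a4paper,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Field Size Gap Between Vector and Scalar Linear Network Coding Is Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a field a scalar linear solution of a multicast network may
require when the network has a vector solution of dimension $t\geq 2$ over $\F_q$.
For $h=2$ messages, the answer is the smallest prime power which is at least
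$q^t+q^{t-1}+\dots+q$. For every $h\geq 3$, the required field can be arbitrarily
large while $h$, $q$ and $t$ stay fixed, even in minimal networks. Earlier
constructions gave gaps of size $q^{O(t^2)}$. We also construct minimal networks
with $N$ receivers which have a binary vector solution of dimension two, but whose
scalar linear solutions need a field of size $\Omega(N/\log^5 N)$. Since $N$ field
elements always suffice, this gap is optimal up to the logarithmic factor. The same
gaps separate linear from non-linear scalar network coding.
\end{abstract}

\begin{IEEEkeywords}
multicast networks, vector network coding, field size, minimal networks,
projective planes, group-labeled graphs.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Ahlswede \emph{et al.}~\cite{ACLY} showed that a source can multicast at the
min-cut rate if the nodes of the network may combine their packets. In a
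\emph{scalar linear solution}, the packets are elements of a finite field and the
nodes form linear combinations of them~\cite{KM}. In a \emph{vector solution} of
dimension $t$ over $\F_q$, the packets belong to $\F_q^t$ and the coefficients are
$t\times t$ matrices~\cite{EF}. A scalar solution over $\F_{q^t}$ is a special
case of such a vector solution.

The cost of the operations at the nodes grows with the \emph{field size}. Jaggi
\emph{et al.}~\cite{Jaggi} proved that a solvable multicast network with $N$
receivers has a scalar linear solution over every field with at least $N$
elements. For two messages, a field of size $O(\sqrt N)$ suffices~\cite{FS06}, and
this order is sometimes necessary~\cite{FRT,LL}. It has been conjectured that a
field much smaller than $N$ suffices for any number of messages;
see~\cite{FS06,FS16} and the discussion in~\cite{Cai}. We know of no earlier lower
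bound beyond the order $\sqrt N$.

The \emph{gap} of a network is the difference between the smallest field size of a
scalar linear solution and the smallest alphabet size $q^t$ of a vector solution.
Sun \emph{et al.}~\cite{Sun16} gave the first multicast networks with a positive
gap. Etzion and Wachter-Zeh~\cite{EW16,EW18} used rank-metric codes to obtain a
gap of $q^{(h-2)t^2/h+o(t)}$ for an even number $h\geq4$ of messages, and a
similar gap for odd $h\geq5$. They asked for the largest possible gap for each
$h$. Liu \emph{et al.}~\cite{Liu} extended the analysis to generalized combination
networks; for fixed network parameters, the scalar field size there is
$q^{O(t^2)}$. Cai \emph{et al.}~\cite{Cai} found the largest gap among
\emph{minimal} networks with two messages, and showed positive gaps for minimal
networks with more messages.

This paper answers the question of Etzion and Wachter-Zeh. Let $S(h,q,t)$ be the
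supremum of the smallest scalar field size, taken over all multicast networks with
$h$ messages which have a vector solution of dimension $t$ over $\F_q$. Let
$\psi(x)$ be the smallest prime power which is at least $x$. Our main result is
that for every $q$ and every $t\geq2$,
\begin{equation*}
S(h,q,t)=
\begin{cases}
\psi(q^t+q^{t-1}+\dots+q) & \text{if } h=2,\\
\infty & \text{if } h\geq 3.
\end{cases}
\end{equation*}
For $h\geq3$, minimal networks already give the value $\infty$. Hence the gap can
only be bounded in terms of the size of the network, and we find this bound up to
a logarithmic factor. For fixed $q$ and $t\geq2$, we give networks with $N$
receivers and $O(\log^2N)$ messages whose gap is $\Omega(N/\log^5N)$. In
particular, the field size $N$ of~\cite{Jaggi} cannot be replaced by
$O(N^{1-\varepsilon})$ for any $\varepsilon>0$.

After the notation in Section~\ref{sec:prelim}, we treat two messages in
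Section~\ref{sec:two} and three or more messages in Section~\ref{sec:three}.
Section~\ref{sec:cycle} contains the networks whose gap is almost linear in $N$.
The remaining questions are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Fields and Subspaces}

We write $\mathcal G_q(m,r)$ for the set of $r$-dimensional subspaces of $\F_q^m$,
and $[m]_q=(q^m-1)/(q-1)$. An $m$-dimensional space has $[m]_q$ one-dimensional
subspaces and $[m]_q$ hyperplanes. A proper subspace of it contains at most a
fraction $[m-r]_q/[m]_q$ of its $r$-dimensional subspaces. Note that
$[a]_q/[b]_q<q^{a-b}$ for $a<b$.

Two subspaces are \emph{disjoint} if they intersect in $\{0\}$. The largest number
of pairwise disjoint $t$-dimensional subspaces of $\F_q^{2t}$ is $q^t+1$, and such
a set is a \emph{spread}. The subspaces of $\F_s^3$ of dimensions one and two are
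called \emph{points} and \emph{lines}.

\subsection{Networks and Solutions}

A \emph{network} is a finite directed acyclic multigraph with one source, from
which all nodes can be reached. The source holds $h$ messages, and each of the $N$
receivers demands all of them.

We describe a linear code by the row spaces of its global coding matrices. Thus, a
\emph{$(q,t)$-solution} assigns to each link a subspace of $\F_q^{ht}$ of
dimension at most $t$, subject to two conditions.
\begin{itemize}
\item The subspace of a link leaving a node other than the source is contained in
the sum of the subspaces entering this node.
\item The subspaces entering any receiver span $\F_q^{ht}$.
\end{itemize}
A scalar linear solution over $\F_s$ is an $(s,1)$-solution. We assume without
loss of generality that a node with one incoming link forwards what it receives.
Let $q_s$ be the smallest size of a field over which a given network has a scalar
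linear solution, and let $q_v$ be the smallest $q^t$ for which it has a
$(q,t)$-solution. The gap is $q_s-q_v$.

A \emph{cut} is a set of links whose removal separates some receiver from the
source. A solvable network is \emph{minimal} if each link belongs to a cut of size
$h$~\cite{Cai}, so that no link can be deleted.

\subsection{Representations of Finite Groups}

Section~\ref{sec:cycle} uses the following standard facts~\cite{Serre}. Let
$\Gamma$ be a finite group, and let $\rho$ run over its inequivalent irreducible
unitary representations, of dimensions $d_\rho$. Then
\begin{equation}\label{eq:delta}
\sum_\rho d_\rho\tr\rho(g)=
\begin{cases}|\Gamma| & \text{if } g=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $\theta:\Gamma\to\mathbb C$, put
$\hat\theta(\rho)=|\Gamma|^{-1}\sum_g\theta(g)\rho(g)$. If $|\theta(g)|=1$ for all
$g$, then Parseval's identity gives
\begin{equation}\label{eq:parseval}
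\sum_\rho d_\rho\|\hat\theta(\rho)\|_F^2=1,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. The operator norm is denoted by
$\|\cdot\|$. There are at most $|\Gamma|$ one-dimensional representations, and all
of them are trivial on the commutator subgroup.

\section{Networks with Two Messages}\label{sec:two}

For minimal networks with two messages and a $(q,t)$-solution, Cai
\emph{et al.}~\cite{Cai} proved that $q_s\leq\psi(q^t+q^{t-1}-1)$, and that this
is attained if $q\geq5$ or $t\leq3$. We now drop minimality.

\subsection{Considered Network}

The $\mathcal K_{q,t}$-network is a variation of the Kneser network
of~\cite{Cai}. It has one middle node for each $U\in\mathcal G_q(2t,t)$, with a
link from the source. For each set of these subspaces which spans $\F_q^{2t}$,
there is a receiver with one link from each of the corresponding middle nodes.

\subsection{Scalar Linear Solution}

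The first lemma rests on the bound of Bose and Burton~\cite{BB}, whose short proof
is included. The second one adapts the coloring of $q$-Kneser graphs by
hyperplanes~\cite{CGR}.

\begin{lemma}\label{lem:two-lower}
If the $\mathcal K_{q,t}$-network has a scalar linear solution over $\F_s$, then
$s+1\geq[t+1]_q$.
\end{lemma}
\begin{IEEEproof}
Color each $U$ by a one-dimensional subspace of $\F_s^2$ which contains what the
middle node of $U$ receives. A color class cannot span $\F_q^{2t}$, since its
receiver could not decode. Hence, there is a set $\mathcal H$ of at most $s+1$
hyperplanes such that each $U\in\mathcal G_q(2t,t)$ lies in one of them.

Assume that $|\mathcal H|<[t+1]_q$. Let $X$ be a subspace of dimension $m>t$ which
lies in no member of $\mathcal H$. Each member contains exactly one of the
$[m]_q\geq[t+1]_q$ hyperplanes of $X$, so some hyperplane of $X$ again lies in no
member. Starting from $X=\F_q^{2t}$, we descend to dimension $t$ and obtain a
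contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem:two-upper}
A network with two messages and a $(q,t)$-solution has a scalar linear solution
over every field $\F_s$ with $s+1\geq[t+1]_q$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal H$ be the set of the $[t+1]_q$ hyperplanes of $\F_q^{2t}$ which
contain a fixed subspace of dimension $t-1$. Every subspace of dimension at most
$t$ lies in one of them. Assign distinct one-dimensional subspaces $p_H$ of
$\F_s^2$ to the hyperplanes $H\in\mathcal H$.

In topological order, we color each link by some $H\in\mathcal H$ which contains
its subspace in the vector solution, and we send $p_H$ on it. If all links
entering a node other than the source have the same color $H$, then its outgoing
subspaces lie in $H$, and we give its outgoing links the color $H$. Every other
node knows both scalar messages, so it may use any admissible colors. The
subspaces entering a receiver do not lie in a common hyperplane. Therefore, each
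receiver sees two colors and can decode.
\end{IEEEproof}

\subsection{Comparison of the Solutions}

\begin{theorem}\label{thm:two}
For all $q$ and $t$, we have $S(2,q,t)=\psi(q^t+q^{t-1}+\dots+q)$. This value is
attained by the $\mathcal K_{q,t}$-network, for which $q_v=q^t$.
\end{theorem}
\begin{IEEEproof}
Sending $U$ to the middle node of $U$ is a $(q,t)$-solution, so
Lemmas~\ref{lem:two-lower} and~\ref{lem:two-upper} give the value of $S(2,q,t)$.
In any $(q',t')$-solution, the $q^t+1$ middle nodes of a spread receive pairwise
disjoint $t'$-dimensional subspaces of $\F_{q'}^{2t'}$. Hence,
$(q')^{t'}\geq q^t$.
\end{IEEEproof}

\section{A Layered Network with Three Messages}\label{sec:three}

In this section, $t\geq2$, $E=\F_q^{3t}$ and $\mathcal G=\mathcal G_q(3t,t)$. The
network repeats, level after level, every operation which a vector code can apply
to two independent packets. The vector solution uses the same subspaces on all
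levels, whereas a scalar solution is forced to use more and more points.

\subsection{Considered Network}

The $\mathcal L_D$-network has \emph{relays}, \emph{coding nodes} and receivers.
Each relay has one incoming link, a \emph{label} in $\mathcal G$, and a
\emph{level} in $\{0,\dots,D\}$.
\begin{itemize}
\item For each $U\in\mathcal G$, there is a relay of level $0$ and label $U$, with
a link from the source.
\item For $i=1,\dots,D$ and for each pair of relays of levels less than $i$ with
disjoint labels $U$ and $V$, there is a new coding node with a link from each of
the two. For each $T\in\mathcal G$ with $T\subseteq U+V$, this node has a link to
a new relay of level $i$ and label $T$.
\item For any three relays whose labels span $E$, there is a receiver with a link
from each of the three.
\end{itemize}
Observe that one relay, or two relays with disjoint labels, can always be
completed by relays of level $0$ to the triple of a receiver.

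\subsection{Scalar Linear Solution}

Let $D=d+2t+1$, and fix a scalar linear solution over $\F_s$. By the observation
above, each relay carries a point of $\F_s^3$, and relays with disjoint labels
carry distinct points. The points leaving a coding node lie on the line through
the two points entering it.

The receivers forbid three collinear points whose labels span $E$. The last $2t+1$
levels extend this restriction to larger sets.

\begin{lemma}\label{lem:span}
Let $R$ be a set of relays of levels at most $d$, two of which have disjoint
labels. If the points of these relays lie on a line $L$, then their labels do not
span $E$.
\end{lemma}
\begin{IEEEproof}
Assume that the labels span $E$. Call $X\in\mathcal G$ \emph{$i$-reachable} if
some relay of label $X$ and level at most $i$ has its point on $L$. If $i<D$ and
$X,X'$ are disjoint and $i$-reachable, then all $t$-dimensional subspaces of
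$X+X'$ are $(i+1)$-reachable.

We show for $j=0,\dots,t$ that there is a subspace $H$ of dimension $2t+j$ all of
whose $t$-dimensional subspaces are $(d+1+2j)$-reachable. For $j=0$, take the sum
of the two disjoint labels. Now let $H$ be given for some $j<t$, and put
$i=d+1+2j$. Some label $U$ of a relay in $R$ contains a vector $w\notin H$. Choose
a $t$-dimensional subspace $V\subseteq H$ disjoint from $U$, and a
$(t-1)$-dimensional subspace $V_0\subset V$. Then
$U'=V_0+\langle w\rangle\subseteq U+V$ is $(i+1)$-reachable, and $U'\cap H=V_0$.

Let $X$ be a $t$-dimensional subspace of $H+\langle w\rangle$ which is not
contained in $H$. Write $X=X_0+\langle w+z\rangle$ with $X_0=X\cap H$ and
$z\in H$. The subspace $V_0+X_0+\langle z\rangle$ of $H$ has dimension at most
$2t-1$, so it is contained in $V_0\oplus V'$ for some $t$-dimensional
$V'\subseteq H$. Now $U'$ and $V'$ are disjoint and $X\subseteq U'+V'$. Hence, $X$
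is $(i+2)$-reachable, and $H+\langle w\rangle$ serves for $j+1$.

For $j=t$, every member of $\mathcal G$ is $D$-reachable. Then some receiver
obtains three points of $L$, a contradiction.
\end{IEEEproof}

For a point or a line $X$, let $\phi(X)$ be the sum of the labels of all relays of
level at most $d$ whose points lie in $X$. We call a line a \emph{$W$-line} if it
contains the points of two such relays whose labels are disjoint and have the sum
$W$.

\begin{lemma}\label{lem:phi}
Every $W$-line $L$ satisfies $W\subseteq\phi(L)\neq E$, and every point $y$
satisfies $\dim\phi(y)\leq 2t-1$.
\end{lemma}
\begin{IEEEproof}
The first claim follows directly from Lemma~\ref{lem:span}. Assume that
$\dim\phi(y)\geq2t$, and let $U$ be one of the labels which make up $\phi(y)$.
Choose a $2t$-dimensional subspace between $U$ and $\phi(y)$, and a complement $X$
of it in $E$. The relays which define $\phi(y)$, together with the relay of level
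$0$ and label $X$, carry only two points. This contradicts Lemma~\ref{lem:span}.
\end{IEEEproof}

Let $P_i(U)$ be the set of points of the relays of label $U$ and level at most
$i$, and put $n_i=\min_{U\in\mathcal G}|P_i(U)|$. The next lemma is the main step.
Two intersecting labels lie in many $2t$-dimensional subspaces, whereas two points
lie on only one line. We exploit this by a count in the spirit of the proof that a
homomorphism from a finite projective plane onto a projective plane is an
isomorphism~\cite{Hughes}.

\begin{lemma}\label{lem:growth}
For $0\leq i<d$, we have $n_{i+1}>\frac76 n_i$.
\end{lemma}
\begin{IEEEproof}
Put $n=n_i$, and for each $U\in\mathcal G$ choose a set $A_U\subseteq P_i(U)$ of
size $n$. Assume that $Y=P_{i+1}(T)$ has size at most $\frac76n$ for some
$T\in\mathcal G$.

Choose $(U,V)$ uniformly at random among the pairs of disjoint members of
$\mathcal G$ with
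\begin{equation*}
\dim(U\cap T)=t-1,\qquad \dim(V\cap T)=1 .
\end{equation*}
Such pairs exist. Since $U\cap T$ and $V\cap T$ are disjoint, they span $T$, and
hence $T\subseteq W\triangleq U+V$. The distribution of $(U,V)$ is invariant under
all automorphisms of $E$ which preserve $T$. This gives three estimates.

First, $(U+T)/T$ is a uniform one-dimensional subspace of $E/T$. Let $y\in Y$.
Then $T\subseteq\phi(y)$, and $\dim\phi(y)/T\leq t-1$ by Lemma~\ref{lem:phi}. As
$y\in A_U$ implies $U\subseteq\phi(y)$, we obtain
\begin{equation}\label{eq:p1}
\Pr(y\in A_U)\leq\frac{[t-1]_q}{[2t]_q}\leq\frac1{15}.
\end{equation}
Second, given $U$, the quotient $W/(U+T)$ is a uniform $(t-1)$-dimensional
subspace of the $(2t-1)$-dimensional space $E/(U+T)$. By Lemma~\ref{lem:phi},
every fixed line $L$ satisfies
\begin{equation}\label{eq:p2}
\Pr(L\text{ is a $W$-line}\mid U)\leq\frac{[t]_q}{[2t-1]_q}\leq\frac37 .
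\end{equation}
Third, given $V$, the quotient $W/(V+T)$ is a uniform one-dimensional subspace of
the $(t+1)$-dimensional space $E/(V+T)$, and so
\begin{equation}\label{eq:p3}
\Pr(L\text{ is a $W$-line}\mid V)\leq\frac{[t]_q}{[t+1]_q}<\frac12 .
\end{equation}
The constants in~\eqref{eq:p1} and~\eqref{eq:p2} are the exact ratios for $q=t=2$.
In all other cases, they follow from $[a]_q/[b]_q<q^{a-b}$.

Put $A=A_U\setminus Y$ and $B=A_V$. These sets have no point in common, because
$U$ and $V$ are disjoint. Let $L$ run over the lines which join a point of $A$ to
a point of $B$. Each of them is a $W$-line. Each of them also contains a point of
$Y$, since the coding node of the two relays feeds a relay of label $T$ and level
$i+1$. Let $a_L$ and $b_L$ be the numbers of points of $A$ and $B$ on $L$. All
integers $a,b\geq0$ satisfy
\begin{equation*}
a+\binom a2+\binom b2-ab=\frac{(a-b)(a-b+1)}2\geq0,
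\end{equation*}
and therefore
\begin{equation}\label{eq:count}
|A|\,n=\sum_La_Lb_L\leq\sum_La_L+\sum_L\binom{a_L}2+\sum_L\binom{b_L}2 .
\end{equation}

We bound the expectations of the three sums on the right. As $A$ and $Y$ have no
point in common, the first sum is at most the number of pairs in $A\times Y$ which
span a $W$-line. The second and the third sum are at most the numbers of unordered
pairs in $A$ and in $B$, respectively, which span a $W$-line. The set $A$ depends
only on $U$, and $B$ only on $V$. Put $\alpha=\EE|A|/n$. Then
\eqref{eq:p2}--\eqref{eq:count} yield
\begin{equation*}
\alpha n^2\leq\frac37\,\alpha n|Y|+\frac37\cdot\frac{\alpha n^2}2
+\frac12\cdot\frac{n^2}2\leq\frac57\,\alpha n^2+\frac{n^2}4,
\end{equation*}
so $\alpha\leq\frac78$. However, \eqref{eq:p1} gives
$\alpha\geq1-\frac{|Y|}{15n}\geq\frac{83}{90}>\frac78$, a contradiction.
\end{IEEEproof}

\subsection{Vector Linear Solution}

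\begin{construction}\label{con:layer}
In the $\mathcal L_D$-network, all links entering or leaving a relay carry the
label of this relay.
\end{construction}

\begin{lemma}\label{lem:layer-vector}
Construction~\ref{con:layer} is a $(q,t)$-solution. Moreover, the
$\mathcal L_D$-network is minimal and has $q_v=q^t$.
\end{lemma}
\begin{IEEEproof}
Both conditions on a solution hold by the definition of the network.

The three links entering a receiver form a cut, and so do the links entering its
three relays. These cuts cover all links except for those entering coding nodes.
Consider a coding node whose inputs have the labels $U$ and $V$. It feeds two
relays with these same labels. Some receiver is linked to these two relays and to
a relay of level $0$. The link entering the latter, together with the two links
entering the coding node, forms a cut. Hence, the network is minimal.

Finally, take the relays of level $0$ whose labels form a spread of a
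$2t$-dimensional subspace, and the one whose label is a complement of this
subspace. In any $(q',t')$-solution, reduce the former modulo the subspace carried
by the latter. This gives $q^t+1$ pairwise disjoint $t'$-dimensional subspaces of
a $2t'$-dimensional space, and so $(q')^{t'}\geq q^t$.
\end{IEEEproof}

\subsection{Comparison of the Solutions}

\begin{theorem}\label{thm:three}
For every $q$, $t\geq2$ and $d\geq0$, the $\mathcal L_{d+2t+1}$-network is a
minimal network with three messages which has a $(q,t)$-solution and satisfies
\begin{equation*}
q_v=q^t,\qquad q_s>2^{d/9}-1 .
\end{equation*}
In particular, $S(3,q,t)=\infty$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:layer-vector}, only the bound on $q_s$ remains. Since $n_0=1$,
Lemma~\ref{lem:growth} shows that a scalar linear solution over $\F_s$ uses at
least $(7/6)^d$ of the $s^2+s+1$ points. As $(7/6)^9>4$, we get
$(s+1)^2>2^{2d/9}$.
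\end{IEEEproof}

These networks are large. If $m_i$ is the number of relays of level at most $i$,
then $m_0=|\mathcal G|$ and $m_{i+1}\leq|\mathcal G|m_i^2$. Hence,
$N\leq m_D^3\leq|\mathcal G|^{6\cdot2^D}$, and for fixed $q$ and $t$ the theorem
gives $q_s=\Omega((\log N)^{1/9})$.

\subsection{Arbitrary Number of Messages}

\begin{theorem}\label{thm:all-h}
For every $h\geq3$, every $q$ and every $t\geq2$, there are minimal networks with
$h$ messages which have a $(q,t)$-solution, $q_v=q^t$, and arbitrarily large
$q_s$. Hence, $S(h,q,t)=\infty$.
\end{theorem}
\begin{IEEEproof}
Add $h-3$ nodes to the $\mathcal L_D$-network, each with a link from the source
and a link to every receiver. A solution of the old network extends to the new one
by sending the additional messages through these nodes. Conversely, every receiver
has exactly $h$ incoming links. So in a $(q',t')$-solution of the new network, the
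new nodes carry subspaces whose sum has dimension $(h-3)t'$. Reducing modulo this
sum gives a $(q',t')$-solution of the old network. Thus, $q_s$ and $q_v$ do not
change.

Each old cut of size three, together with the $h-3$ new links leaving the source,
is a cut of size $h$. The links entering a receiver also form such a cut. Hence,
the new network is minimal, and Theorem~\ref{thm:three} completes the proof.
\end{IEEEproof}

\section{A Cycle Network with an Almost Linear Gap}\label{sec:cycle}

We now let the number of messages grow slowly and obtain much smaller networks. As
in the Swirl network~\cite{Sun15,Sun16}, a receiver can decode if and only if a
product of coding coefficients around a cycle does not have the eigenvalue one.
The Swirl network has a single cycle of messages, whereas we use many cycles of a
complete bipartite graph. Graphs labeled by a non-abelian matrix group were used
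in~\cite{BBPT} to separate multilinear from linear matroids.

\subsection{Considered Network}

Let $t\geq2$ and $\Gamma=\mathrm{GL}_t(\F_q)$. Choose $b\in\F_q$ such that
$f(x)=x^t+bx+(-1)^t$ satisfies $f(1)\neq0$, and let $\Z$ be the companion matrix
of $f$. Then $\det\Z=1$, and one is not an eigenvalue of $\Z$. Moreover, $\Z$
belongs to the commutator subgroup of $\Gamma$. Indeed, this subgroup is
$\mathrm{SL}_t(\F_q)$ unless $q=t=2$, and in that case $\Gamma\cong S_3$ and $\Z$
has order three.

For an integer $Q\geq|\Gamma|$, put
\begin{equation*}
k=\lceil\log_2Q\rceil+3,\qquad n=32k^2,\qquad h=2n .
\end{equation*}
An \emph{edge} is a triple $(i,j,\A)$ with $1\leq i,j\leq n$ and $\A\in\Gamma$. A
\emph{cycle} $c$ is a sequence of $2k$ edges
\begin{equation*}
(i_\ell,j_\ell,\A_\ell),\ (i_{\ell+1},j_\ell,\B_\ell),\qquad \ell=1,\dots,k,
\end{equation*}
where $i_1,\dots,i_k$ are distinct, $j_1,\dots,j_k$ are distinct, $i_{k+1}=i_1$,
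and
\begin{equation}\label{eq:cycle}
\A_1\B_1^{-1}\A_2\B_2^{-1}\cdots\A_k\B_k^{-1}=\Z .
\end{equation}

For a set $\mathcal F$ of cycles, the $\mathcal C_{\mathcal F}$-network has $h$
messages and five layers.
\begin{itemize}
\item The source has a link to each of the $h$ \emph{base nodes}
$u_1,\dots,u_n,v_1,\dots,v_n$.
\item For each edge $e=(i,j,\A)$, there is a coding node with links from $u_i$ and
$v_j$, and with a link to a relay $w_e$.
\item For each edge $e=(i,j,\A)$, there are two \emph{check receivers}. Both have
a link from $w_e$. The first has links from all base nodes except $u_i$, and the
second from all base nodes except $v_j$.
\item For each $c\in\mathcal F$, there is a \emph{cycle receiver}. It has links
from the relays of the $2k$ edges of $c$, and from the $h-2k$ base nodes other
than the $u_{i_\ell}$ and $v_{j_\ell}$.
\end{itemize}
The number of receivers is $2n^2|\Gamma|+|\mathcal F|$.

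\subsection{Scalar Linear Solution}

For a map $\gamma$ from the edges to $\F_s^*$ and a cycle $c$, put
\begin{equation*}
\gamma(c)=\prod_{\ell=1}^k
\frac{\gamma(i_\ell,j_\ell,\A_\ell)}{\gamma(i_{\ell+1},j_\ell,\B_\ell)} .
\end{equation*}

\begin{lemma}\label{lem:gain}
If the $\mathcal C_{\mathcal F}$-network has a scalar linear solution over $\F_s$,
then there is a map $\gamma$ with $\gamma(c)\neq1$ for all $c\in\mathcal F$.
\end{lemma}
\begin{IEEEproof}
The $h$ links leaving the source form a cut. Hence, the symbols $x_i$ at $u_i$ and
$y_j$ at $v_j$ are independent, and we may regard them as the messages. For
$e=(i,j,\A)$, the relay $w_e$ obtains a linear combination of $x_i$ and $y_j$. The
check receivers force both coefficients to be non-zero, so it is a non-zero
multiple of $x_i-\gamma(e)y_j$ with $\gamma(e)\in\F_s^*$. If $\gamma(c)=1$, then
the $2k$ equations $x_i=\gamma(e)y_j$ for the edges of $c$ have a solution with
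$x_{i_1}=1$. Set all messages off the cycle to zero. The receiver of $c$ then sees
only zeros for a non-zero message vector, and cannot decode.
\end{IEEEproof}

Kane, Lovett and Rao~\cite{KLR} proved that every labeling of $K_{n,n}$ by an
abelian group of order less than $2^{n/2-2}$ has a simple cycle with alternating
sum zero. We need a counting statement of this type which also
respects~\eqref{eq:cycle}. It rests on the following estimate, and does not use
their theorem.

\begin{lemma}\label{lem:positive}
Let $\M$ be a complex $n\times n$ matrix with entries $|M_{ij}|\leq1$. Let
$\Phi(\M)$ be the average of
\begin{equation}\label{eq:product}
\prod_{\ell=1}^kM_{i_\ell j_\ell}\overline{M_{i_{\ell+1}j_\ell}}
\end{equation}
over all distinct $i_1,\dots,i_k$ and all distinct $j_1,\dots,j_k$, where
$i_{k+1}=i_1$. Then $\operatorname{Re}\Phi(\M)\geq-2\cdot4^{-k}$.
\end{lemma}
\begin{IEEEproof}
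Put $\sigma=\|\M\|/n\leq1$ and $\mu=\max\{\sigma,\frac12\}$. For $\pi,\pi'\in S_k$,
let $\Sigma(\pi,\pi')$ be the sum of~\eqref{eq:product} over all sequences with
$i_\ell=i_{\pi(\ell)}$ and $j_\ell=j_{\pi'(\ell)}$ for every $\ell$. The
determinant of the $k\times k$ matrix $(\delta_{i_a,i_b})_{a,b}$ is one if
$i_1,\dots,i_k$ are distinct, and zero otherwise. Hence, the sum
of~\eqref{eq:product} over the sequences with distinct entries is
\begin{equation*}
\Sigma=\sum_{\pi,\pi'}\sgn(\pi)\sgn(\pi')\,\Sigma(\pi,\pi') .
\end{equation*}
The term of the two identity permutations is
$\tr\big((\M\M^*)^k\big)\geq(n\sigma)^{2k}$.

Consider any other term. Let $|\pi|$ be $k$ minus the number of orbits of $\pi$,
and put $r=|\pi|+|\pi'|$. Let $m$ be the number of positions moved by $\pi$ plus
the number moved by $\pi'$. Then $2\leq m\leq2r$, and there are $m-r$ non-trivial
orbits in total. So the indices at the moved positions can be chosen in $n^{m-r}$
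ways. These positions cut the cyclic sequence $i_1,j_1,\dots,i_k,j_k$ into $m$
arcs, whose lengths add up to $2k$.

Summing over the inner indices of an arc of length $a$ gives an entry of an
alternating product of $a$ matrices $\M$ and $\M^*$. This entry has absolute value
at most $n^{a-1}\mu^{a-2}$. For $a=1$ this is clear. For $a\geq2$, the rows and
columns of $\M$ have norm at most $\sqrt n$, and each of the $a-2$ inner factors
has norm at most $n\mu$. Therefore,
\begin{equation*}
|\Sigma(\pi,\pi')|\leq n^{m-r}n^{2k-m}\mu^{2k-2m}\leq(n\mu)^{2k}(16/n)^r .
\end{equation*}
For $x\geq0$, we have
$\sum_\pi x^{|\pi|}=\prod_{a=0}^{k-1}(1+ax)\leq e^{xk^2/2}$. Thus, all the other
terms together have absolute value at most
$(n\mu)^{2k}(e^{16k^2/n}-1)\leq(n\mu)^{2k}$, and
\begin{equation*}
\operatorname{Re}\Sigma\geq n^{2k}(\sigma^{2k}-\mu^{2k})\geq-n^{2k}4^{-k}.
\end{equation*}
The number of terms in the average is at least $n^{2k}(1-k^2/n)\geq n^{2k}/2$,
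which proves the claim.
\end{IEEEproof}

In the next proof, the representations of dimension at least two are bounded as in
Gowers' work on quasirandom groups~\cite{Gowers}.

\begin{lemma}\label{lem:many}
Let $s\leq Q$, and let $\gamma$ be any map from the edges to $\F_s^*$. A uniformly
random cycle $c$ satisfies $\gamma(c)=1$ with probability at least $1/(2Q)$.
\end{lemma}
\begin{IEEEproof}
Fix a character $\chi$ of $\F_s^*$, and put
$\theta_{ij}(\A)=\chi(\gamma(i,j,\A))$. The matrices of a random cycle are
independent uniform elements of $\Gamma$, conditioned on the
event~\eqref{eq:cycle}. This event has probability $1/|\Gamma|$. We express its
indicator by~\eqref{eq:delta} and average over the matrices. The result is
\begin{equation*}
\EE\,\chi(\gamma(c))=\sum_\rho d_\rho\,
\EE\,\tr\big(\mathbf P_\rho\,\rho(\Z)^{-1}\big),
\end{equation*}
where the expectation on the right is over the indices, and $\mathbf P_\rho$ is
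the ordered product
\begin{equation*}
\mathbf P_\rho=\prod_{\ell=1}^k
\hat\theta_{i_\ell j_\ell}(\rho)\,\hat\theta_{i_{\ell+1}j_\ell}(\rho)^* .
\end{equation*}

If $d_\rho=1$, then $\rho(\Z)=1$, and the term of $\rho$ is $\Phi(\M)$ with
$M_{ij}=\hat\theta_{ij}(\rho)$. By Lemma~\ref{lem:positive}, these terms together
have real part at least $-2|\Gamma|4^{-k}$.

If $d_\rho\geq2$, then $\|\hat\theta_{ij}(\rho)\|\leq2^{-1/2}$
by~\eqref{eq:parseval}. Applying this to all but the first two factors of
$\mathbf P_\rho$ gives
\begin{equation*}
\big|\tr\big(\mathbf P_\rho\,\rho(\Z)^{-1}\big)\big|\leq
2^{1-k}\|\hat\theta_{i_1j_1}(\rho)\|_F\|\hat\theta_{i_2j_1}(\rho)\|_F .
\end{equation*}
By the Cauchy--Schwarz inequality and~\eqref{eq:parseval}, these terms together
have absolute value at most $2^{1-k}$.

Since $2^k\geq8Q$ and $|\Gamma|\leq Q$, it follows that
\begin{equation*}
\operatorname{Re}\EE\,\chi(\gamma(c))\geq-\frac1{32Q}-\frac1{4Q}>-\frac1{2Q}.
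\end{equation*}
For the trivial character, the expectation is one. Averaging over all $s-1$
characters, we obtain
\begin{equation*}
\Pr(\gamma(c)=1)\geq\frac1{s-1}-\frac1{2Q}\geq\frac1{2Q},
\end{equation*}
as claimed.
\end{IEEEproof}

\begin{lemma}\label{lem:sample}
There is a set $\mathcal F$ of at most $m=\lceil2Q(n^2|\Gamma|+1)\ln Q\rceil$
cycles such that the $\mathcal C_{\mathcal F}$-network has no scalar linear
solution over any field of size at most $Q$.
\end{lemma}
\begin{IEEEproof}
Choose $m$ cycles independently and uniformly. There are at most
$Q^{n^2|\Gamma|+1}$ pairs consisting of a field of size at most $Q$ and a map
$\gamma$. For each pair, Lemma~\ref{lem:many} shows that all chosen cycles have
$\gamma(c)\neq1$ with probability less than
$e^{-m/(2Q)}\leq Q^{-n^2|\Gamma|-1}$. Hence, for some choice this happens for no
pair, and Lemma~\ref{lem:gain} applies.
\end{IEEEproof}

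\subsection{Vector Linear Solution}

\begin{construction}\label{con:cycle}
Denote the messages by $\x_1,\dots,\x_n,\y_1,\dots,\y_n\in\F_q^t$. Send $\x_i$ to
$u_i$ and $\y_j$ to $v_j$. For $e=(i,j,\A)$, send $\x_i-\A\y_j$ to $w_e$.
\end{construction}

\begin{lemma}\label{lem:cycle-vector}
For every $\mathcal F$, Construction~\ref{con:cycle} is a $(q,t)$-solution, and
the $\mathcal C_{\mathcal F}$-network is minimal.
\end{lemma}
\begin{IEEEproof}
The check receivers can decode because $\A$ is invertible. Assume that a cycle
receiver sees only zeros. Then the messages off its cycle vanish, and
\begin{equation*}
\x_{i_\ell}=\A_\ell\y_{j_\ell}=\A_\ell\B_\ell^{-1}\x_{i_{\ell+1}},
\qquad\ell=1,\dots,k .
\end{equation*}
By~\eqref{eq:cycle}, we get $\x_{i_1}=\Z\x_{i_1}$. Hence $\x_{i_1}=0$, and all
messages vanish. So this receiver can decode as well.

The links leaving the source form a cut of size $h$, and so do the links entering
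any receiver. For $e=(i,j,\A)$, take the $h-1$ links from the source to the base
nodes other than $u_i$. Add either the link from $u_i$ to the coding node of $e$,
or the link entering $w_e$. Both sets separate the first check receiver of $e$
from the source. The link from $v_j$ is covered in the same way by the second
check receiver.
\end{IEEEproof}

\subsection{Comparison of the Solutions}

\begin{theorem}\label{thm:receivers}
There is an absolute constant $\kappa>0$ with the following property. For every
$q$, every $t\geq2$ and all sufficiently large $N$, there is a minimal network
with $N$ receivers and $O(\log^2N)$ messages which has a $(q,t)$-solution and
satisfies
\begin{equation*}
q_s\geq\frac{\kappa N}{q^{t^2}\log^5N}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
We have $n=O(\log^2Q)$ and $|\Gamma|\leq q^{t^2}$. Hence, the network of
Lemma~\ref{lem:sample} has at most $Cq^{t^2}Q\log^5Q$ receivers, for an absolute
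constant $C\geq1$. Take $Q=\lfloor N/(Cq^{t^2}\log^5N)\rfloor$, which is at least
$|\Gamma|$ for large $N$. This network has at most $N$ receivers and $q_s>Q$. By
Lemma~\ref{lem:cycle-vector}, it is minimal and has a $(q,t)$-solution.
Duplicating a receiver preserves these properties, so we can reach exactly $N$
receivers.
\end{IEEEproof}

Every solvable network has $q_s\leq\psi(N)\leq2N$~\cite{Jaggi}. Thus, the largest
gap of a network with $N$ receivers lies between $\Omega(N/\log^5N)$ and $2N$, and
the lower bound is reached with $q=t=2$. If $\mathcal F$ is the set of all cycles,
then the network is explicit, still has $q_s>Q$, and has $Q^{O(\log\log Q)}$
receivers for fixed $q$ and $t$.

\section{Concluding Remarks and Future Work}\label{sec:conclusion}

Theorems~\ref{thm:two} and~\ref{thm:all-h} determine the largest gap for every
number of messages. With two messages, a vector solution can be imitated over a
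field less than four times as large as its alphabet. From three messages on, it
gives no bound on the scalar field size. The networks of Sections~\ref{sec:three}
and~\ref{sec:cycle} are minimal and have exactly $h$ links entering each receiver,
so the spare direct links of~\cite{EW16} are not needed.

A $(2,2)$-solution is also a scalar code over an alphabet of four letters. Hence,
Theorems~\ref{thm:all-h} and~\ref{thm:receivers} remain true as separations
between linear and non-linear scalar network coding.

We leave the following questions open.
\begin{itemize}
\item Can the factor $\log^5N$ in Theorem~\ref{thm:receivers} be removed, and can
an explicit network attain the bound?
\item How fast can $q_s$ grow with $N$ when $h\geq3$, $q$ and $t\geq2$ are all
fixed? Our bounds are $\Omega((\log N)^{1/9})$ and $O(N)$.
\item For a fixed $h$, is the gap between vector solutions of dimension $t\geq3$
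and those of all smaller dimensions also unbounded?
\end{itemize}

\end{document}
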